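\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathcal{P}_p}
\newcommand{\Ck}{\mathcal{C}_k}
\newcommand{\En}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title[$k$-Means in the uniform norm]{Existence, Regularity, and Consistency of $k$-Means in the Uniform Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $k$-means clustering, or optimal quantization, of a random continuous function when errors are measured in the uniform norm. In this norm optimal centers need not exist, and compactness arguments produce only bounded functions that may be discontinuous. We prove that Brownian motion has optimal centers in $C[0,1]$ for every $k$ and every moment exponent, and that every optimal bounded center is continuous. The same holds for fractional Brownian motion and for uniformly elliptic diffusions. For Brownian motion we show further that the centers are H\"older continuous of every order below $1/2$, away from the origin. Finally, we show that empirical centers, even when computed on a grid, converge uniformly to the set of optimal centers. No uniqueness is assumed.
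\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic way to summarize a random function is to replace it by the nearest of finitely many deterministic functions. If $\mu$ is a probability measure on $C[0,1]$, if $k\in\N:=\{1,2,\ldots\}$, and if $p>0$, then the best such summaries are the solutions of
\begin{equation}\label{eqn:problem}
\begin{cases}
\text{minimize}\qquad & \int \min_{a\in S}\|x-a\|^p\diff\mu(x)\\
\text{subject to}\qquad & S\subseteq C[0,1]\text{ and }1\le \#S\le k.
\end{cases}
\end{equation}
These are called \emph{$k$-means centers} in statistics and \emph{optimal quantizers} in numerical probability. The case $k=1$ gives the Fr\'echet mean ($p=2$) and the geometric median ($p=1$).

The analogous problem in $L^2[0,1]$ is well understood. Solutions exist, they lie in the Cameron--Martin space when $\mu$ is centered Gaussian and $p=2$ \cite{LP02}, and Pollard's consistency theorem \cite{Pollard} extends to them \cite{CM,Lember}. In this paper $\|\cdot\|$ is the \emph{uniform} norm. This is the relevant choice when one cares about functionals such as the maximum of a path \cite{LP07}, or about simultaneous bands for functional data \cite{DKA}.

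In the uniform norm much is known about the value of \eqref{eqn:problem}. For Brownian motion, Dereich and Scheutzow \cite{DS} established its sharp asymptotics as $k\to\infty$. Much less is known about whether the value is attained. Graf, Luschgy, and Pag\`es \cite{GLP} showed that it is attained by bounded Borel functions, and that for some laws it is not attained by continuous ones. Here is a short example of the same kind.

\begin{example}\label{ex:none}
Let $\phi_1,\phi_2,\ldots$ be tent functions of height one, with disjoint supports and with peaks at points $t_j\to0$. Let $\mu$ give mass $2^{-j-1}$ to each of the two functions $((-1)^j\pm4)\phi_j$, and take $k=1$, $p=2$. Evaluating at $t_j$ shows that the loss of $a$ is at least $16+\sum_j2^{-j}(a(t_j)-(-1)^j)^2$. The loss of $\sum_{j\le n}(-1)^j\phi_j$ tends to $16$. So a minimizer would satisfy $a(t_j)=(-1)^j$ for all $j$, and could not be continuous.
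\end{example}

The results of \cite{GLP} leave open whether Brownian motion has optimal quantizers in $C[0,1]$, and as far as we know this has not been decided for general $k$ since. We show that it does, that they are H\"older continuous away from the origin, and that they can be estimated from data.

Subsection~\ref{subsec:examples} lists the processes that we treat, Subsection~\ref{subsec:results} states the results, and Subsection~\ref{subsec:related} discusses earlier work. Throughout, ``optimal'' means globally optimal; we do not study algorithms for finding optimizers.

\subsection{Processes of interest}\label{subsec:examples}

We work in $C(K)$, the space of real continuous functions on a compact metric space $K$, in order to handle the following examples together.

\medskip\noindent
\textbf{Fractional Brownian motion.} Here $K=[0,1]^d$, and $X$ is the centered Gaussian process with $X_0=0$ and $\E(X_t-X_s)^2=|t-s|^{2H}$, where $0<H<1$. For $d=1$ and $H=1/2$ its law is Wiener measure, which we denote by $\gamma$.

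\medskip\noindent
\textbf{Elliptic diffusions.} Here $X$ is the $\R^d$-valued solution of
\[
\mathrm{d}X_t=b(t,X_t)\diff t+\sigma(t,X_t)\diff B_t,\qquad 0\le t\le1,
\]
started from a fixed point. We assume that $b$ and $\sigma$ are continuous, that they are Lipschitz in space uniformly in time, and that $\sigma$ and $\sigma^{-1}$ are bounded. We take $K=[0,1]\times\{1,\ldots,d\}$, so that $\|X\|=\max_{t,i}|X^i_t|$.

\medskip\noindent
\textbf{Changes of measure.} Here the law is $g\mu$, where $\mu$ is one of the laws above and $g$ is a positive probability density with $g\in L^2(\mu)$ and $1/g\in L^1(\mu)$.

\subsection{Statement of results}\label{subsec:results}

Fix $k\in\N$ and $p\in(0,\infty)$. Let $\Pp$ be the set of Borel probability measures on $C(K)$ with $\int\|x\|^p\diff\mu<\infty$. Let $T\subseteq K$ be non-empty and closed, and write $\|x\|_T:=\sup_{t\in T}|x(t)|$. For a finite non-empty set $S$ of bounded functions on $T$, put
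\[
W_T(S,\mu):=\int\min_{a\in S}\|x-a\|_T^p\diff\mu(x),\qquad W:=W_K.
\]
Let $m_k(\mu)$ be the infimum of $W(S,\mu)$ over $S\subseteq C(K)$ with $1\le\#S\le k$, and let $\Ck(\mu)$ be the collection of sets attaining it. We write $d_T$ for the Hausdorff distance between finite sets of functions with respect to $\|\cdot\|_T$.

By Example~\ref{ex:none}, some hypothesis on $\mu$ is needed. Ours says that a low narrow bump is much more likely than an oscillation of fixed size in the same place.

\begin{definition}
A Borel probability measure $\mu$ on $C(K)$ is \emph{flexible} if $\|x\|$ has finite moments of all orders and the following conditions hold.
\begin{enumerate}
\item[(F1)] There are $x_*\in C(K)$ and a closed, possibly empty, set $Z\subseteq K$ with dense complement such that $\supp\mu=\{x\in C(K):x=x_*\text{ on }Z\}$.
\item[(F2)] Whenever $t_n\in K\setminus Z$ converge to $t_0\in K$, there are numbers $N_n\to\infty$ and continuous functions $\psi_n:K\to[0,1]$ with $\psi_n(t_n)=1$ such that the sets $U_n:=\{\psi_n>0\}$ shrink to $t_0$, and:
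\begin{enumerate}
\item[(a)] for every $\delta>0$,
\[
\limsup_{n\to\infty}\frac1{N_n}\log\mu\Big(\Big\{x:\sup_{t\in U_n}|x(t)-x(t_0)|>\delta\Big\}\Big)<0;
\]
\item[(b)] for some $C<\infty$, every $\eta\in\R$, and every open ball $O$ centered at a point of $\supp\mu$,
\[
\liminf_{n\to\infty}\frac1{N_n}\log\mu(O+\eta\psi_n)\ge-C\eta^2.
\]
\end{enumerate}
\end{enumerate}
\end{definition}

Here ``shrink to $t_0$'' means that each neighborhood of $t_0$ contains $U_n$ for all large $n$. Our first result settles the existence question.

\begin{theorem}\label{thm:exist}
Let $\mu$ be flexible, as is the case for every law in Subsection~\ref{subsec:examples}. Then:
\begin{enumerate}
\item[(i)] $\Ck(\mu)$ is non-empty and $d_K$-compact, and each of its members consists of exactly $k$ elements of $\supp\mu$.
\item[(ii)] If $S$ is a set of at most $k$ bounded functions on $K$ with $W(S,\mu)\le m_k(\mu)$, then every element of $S$ is continuous.
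\item[(iii)] If $k=1$ and $p\ge1$, then the optimal center is unique.
\end{enumerate}
\end{theorem}

For Brownian motion the centers have, away from the origin, every H\"older exponent that the sample paths have.

\begin{theorem}\label{thm:Holder}
Let $\mu=\gamma$, or more generally let $\mu=g\gamma$, where $g$ and $1/g$ have finite moments of all orders under $\gamma$. If $a\in S\in\Ck(\mu)$, then $a$ is $\alpha$-H\"older continuous on $[\tau,1]$ for all $\alpha\in(0,1/2)$ and $\tau\in(0,1)$.
\end{theorem}

By Girsanov's theorem, this covers Brownian motion with any bounded drift.

Next we turn to estimation. Paths are usually recorded on a grid, and the minimization is usually inexact, so we allow for both. Call a set $S$ of at most $k$ bounded functions on $T$ \emph{$\varepsilon$-optimal for $(\nu,T)$} if $W_T(S,\nu)$ is within $\varepsilon$ of the infimum over all such sets. Given random functions $Y_1,Y_2,\ldots$, write $\bar\mu_n:=\frac1n\sum_{i=1}^n\delta_{Y_i}$.

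\begin{theorem}\label{thm:consistency}
Let $\mu$ be flexible. Let $T_n\subseteq K$ be non-empty closed sets converging to $K$ in the Hausdorff metric, let $0\le\varepsilon_n\to0$, and put
\[
R_n:=\sup\Big\{\min_{S'\in\Ck(\mu)}d_{T_n}(S,S'): S\text{ is $\varepsilon_n$-optimal for }(\bar\mu_n,T_n)\Big\},
\]
with $\sup\varnothing:=0$.
\begin{enumerate}
\item[(i)] If $Y_1,Y_2,\ldots$ is stationary and ergodic with marginal law $\mu$, then $R_n\to0$ almost surely.
\item[(ii)] If $Y_1,Y_2,\ldots$ are independent with law $\mu$ and $\E\exp(\beta\|Y_1\|^p)<\infty$ for some $\beta>0$, then for every $\varepsilon>0$, in outer probability,
\[
\limsup_{n\to\infty}\frac1n\log\P(R_n\ge\varepsilon)<0.
\]
\end{enumerate}
\end{theorem}

No relation between the mesh of $T_n$ and the sample size is required, and $T_n=K$ is allowed. The moment condition in (ii) holds for all the laws of Subsection~\ref{subsec:examples} when $p\le2$.

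Let us describe the proofs. We identify each center with its graph. A bounded sequence of graphs has a subsequential Hausdorff limit, and the loss passes to this limit. If the limit is the graph of a continuous function, then the convergence is uniform. So everything depends on showing that an optimal limit has no jump.

To show this we flatten the center on a small set $U_n$ around its largest jump. This hurts only those paths that oscillate by a fixed amount on $U_n$. It helps paths that have a small bump there, and under (F2) these are exponentially more likely. For Theorem~\ref{thm:Holder} the two probabilities have exponents of the same order, so we must compare the constants. We do this by translating Cameron--Martin paths between the two points at which the H\"older condition fails the most.

\subsection{Related literature}\label{subsec:related}

The closest earlier work is \cite{GLP}. It gives existence of optimal quantizers in Banach spaces that are $1$-complemented in their biduals, the results on continuous functions recalled above, and pathwise regularity of stationary quantizers in $L^q$-spaces. The regularity results there rest on a stationarity equation that uses differentiability of the norm; see also \cite{LP25}. Our Lemma~\ref{lem:nogap} is a version of the observation in \cite{GLP} that allowing discontinuous centers does not change the optimal value. The rate of decay of $m_k(\mu)$ in the uniform norm is studied in \cite{DS,LP07} for Gaussian processes and in \cite{Dereich,HeYuan} for diffusions and It\^o processes.

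Consistency of $k$-means was extended from Euclidean space \cite{Pollard} to uniformly convex spaces in \cite{CM}; see \cite{Lember,Parna,Thorpe} for further results in Banach spaces. Jaffe \cite{Jaffe,JaffeInf} treats metric spaces carrying a weak convergence for which bounded sets are relatively compact, the metric is lower semicontinuous, and a Kadec--Klee property holds. Example~\ref{ex:none} shows that $C[0,1]$ is not such a space. From \cite{Jaffe} we take the scheme of first proving a deterministic continuity statement, by extracting weak limits of the bounded centers and then upgrading the convergence, and of deducing both the strong law and the large deviations bound from it. In our setting the upgrade comes from the measure, not from the geometry of the space.

Two other ideas come from the theory of viscosity solutions. Passing to a limit of graphs and then showing that its upper and lower envelopes agree is the method of half-relaxed limits of Barles and Perthame \cite{BP}. Proving a H\"older estimate by examining an extremal pair of points is the method of Ishii and Lions \cite{IL}.

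\medskip

Section~\ref{sec:prelim} collects facts about graphs and measures. Section~\ref{sec:analysis} shows that optimal centers have no jumps and depend continuously on the problem. Section~\ref{sec:prob} proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces of graphs}

For a non-empty compact set $A\subseteq K\times\R$ and $x\in C(K)$, define
\[
D_A(x):=\max_{(t,v)\in A}|x(t)-v|.
\]
The function $D_A$ is $1$-Lipschitz on $C(K)$. If $a$ is a bounded function on $T$ and $A$ is the closure of its graph, then $D_A(x)=\|x-a\|_T$. We call $A$ \emph{full} if it is compact and its projection to $K$ is all of $K$. For full $A$, we have $D_A(x)=0$ if and only if $A$ is the graph of $x$.

\begin{lemma}\label{lem:graphs}
Let $A_n\subseteq K\times[-R,R]$ be non-empty compact sets whose projections converge to $K$ in the Hausdorff metric. Then there are a subsequence and a full set $A$ such that, along the subsequence, $D_{A_n}(x_n)\to D_A(x)$ whenever $x_n\to x$ in $C(K)$.
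\end{lemma}

\begin{proof}
The non-empty compact subsets of a compact metric space form a compact space under the Hausdorff metric. Let $A$ be a subsequential limit of $A_n$. Projection is continuous for the Hausdorff metric, so $A$ is full. The map $(t,v)\mapsto|x(t)-v|$ is uniformly continuous on $K\times[-R,R]$, so $D_{A_n}(x)\to D_A(x)$. Finally, $|D_{A_n}(x_n)-D_{A_n}(x)|\le\|x_n-x\|$.
\end{proof}

For a finite family $\mathcal A=(A_i)_{i\in J}$ of full sets, write $W(\mathcal A,\mu):=\int\min_iD_{A_i}^p\diff\mu$.

\begin{lemma}\label{lem:nogap}
If $\mu\in\Pp$ and $\mathcal A$ is a family of at most $k$ full sets, then $W(\mathcal A,\mu)\ge m_k(\mu)$.
\end{lemma}

\begin{proof}
Let $A$ be full. Cover $K$ by finitely many open balls of radius $1/n$ with centers $t_j$, and take a subordinate partition of unity $(\phi_j)$. Choose $(t_j,v_j)\in A$, and set $a_n:=\sum_jv_j\phi_j$. Then
\[
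|x(t)-a_n(t)|\le\sum_j\phi_j(t)\big(|x(t)-x(t_j)|+|x(t_j)-v_j|\big),
\]
so $\limsup_n\|x-a_n\|\le D_A(x)$ for every $x\in C(K)$. The $a_n$ are continuous and uniformly bounded. Apply this to each member of $\mathcal A$ and use the reverse Fatou lemma.
\end{proof}

We also need the insertion theorem \cite{Tong}: if $f\le h$ are real functions on $K$, with $f$ upper semicontinuous and $h$ lower semicontinuous, then some continuous $b$ satisfies $f\le b\le h$.

\subsection{Spaces of measures}

We write $\mu_n\to\mu$ in $\Pp$ if $\mu_n\to\mu$ weakly and $\int\|x\|^p\diff\mu_n\to\int\|x\|^p\diff\mu$. In this case $W(S,\mu_n)\to W(S,\mu)$ for each finite $S\subseteq C(K)$, by uniform integrability.

Let $\nu$ be a centered Gaussian measure on $C(K)$ with Cameron--Martin space $\mathcal H$. The support of $\nu$ is the closure of $\mathcal H$. The Cameron--Martin formula and Jensen's inequality give
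\begin{equation}\label{eqn:shift}
\nu(h+\Gamma)\ge\nu(\Gamma)\exp\big(-\tfrac12\|h\|_{\mathcal H}^2\big)
\end{equation}
for all $h\in\mathcal H$ and all symmetric Borel sets $\Gamma$; see \cite{Bogachev} for these facts. For Wiener measure, $\|h\|_{\mathcal H}^2=\int_0^1(h')^2$. In the other direction we use the following standard bound.

\begin{lemma}\label{lem:convex}
Let $J\ni0$ be a compact interval, let $B$ be a two-sided Brownian motion, and let $f\in C(J)$ satisfy $f(0)>0$. Let $I$ be the infimum of $\int_J(y')^2$ over absolutely continuous $y\le f$ with $y(0)=0$. Then $I$ is finite and attained, and $\P(B\le f\text{ on }J)\le e^{-I/2}$.
\end{lemma}

\begin{proof}
The function $h\mapsto-R|h|$ is admissible for large $R$, so $I<\infty$. Let $J_n$ be increasing finite subsets of $J\setminus\{0\}$ with dense union in $J$. Let $I_n\le I$ be the minimum when $y\le f$ is required only on $J_n$. After standardizing $(B_h)_{h\in J_n}$, the event $\{B\le f\text{ on }J_n\}$ becomes a closed convex set at distance $\sqrt{I_n}$ from the origin. If $I_n>0$, this set lies in a half-space at the same distance. So its probability is at most $e^{-I_n/2}$.

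The minimizers for $I_n$ are bounded in $H^1(J)$, so a subsequence converges weakly and uniformly. The limit is admissible for $I$ and has energy at most $\lim_n I_n$. Hence $I$ is attained and $I_n\to I$.
\end{proof}

\section{Analysis of the optimal centers}\label{sec:analysis}

We first solve the problem among full sets, and then show that the solutions are graphs of continuous functions.

\begin{definition}
A \emph{relaxed solution} at level $k$ for $\mu\in\Pp$ is a family $\mathcal A$ of at most $k$ full sets with $W(\mathcal A,\mu)=m_k(\mu)$.
\end{definition}

\begin{proposition}\label{prop:limits}
Suppose that $\mu_n\to\mu$ in $\Pp$, that $T_n\to K$ in the Hausdorff metric, and that $\varepsilon_n\to0$. Let $S_n=\{a^n_1,\ldots,a^n_k\}$, listed with repetitions if necessary, be $\varepsilon_n$-optimal for $(\mu_n,T_n)$. Then there are a subsequence, a non-empty set $J\subseteq\{1,\ldots,k\}$, and a relaxed solution $(A_i)_{i\in J}$ for $\mu$ such that, along the subsequence,
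\[
\|x-a_i^n\|_{T_n}\to D_{A_i}(x)\qquad\text{for all }i\in J\text{ and }x\in C(K).
\]
\end{proposition}

\begin{proof}
For each $S\subseteq C(K)$ with $1\le\#S\le k$ we have $W_{T_n}(S_n,\mu_n)\le W(S,\mu_n)+\varepsilon_n$. Therefore $\limsup_nW_{T_n}(S_n,\mu_n)\le m_k(\mu)$.

Pass to a subsequence along which each $\|a_i^n\|_{T_n}$ either is bounded or tends to infinity. Let $J$ be the set of indices of the first kind. Applying Lemma~\ref{lem:graphs} to the closed graphs gives a further subsequence and full sets $A_i$ for $i\in J$. By Skorokhod's theorem there are $X_n\sim\mu_n$ and $X\sim\mu$ with $X_n\to X$ almost surely. Then
\[
\min_{i\le k}\|X_n-a_i^n\|_{T_n}\to\min_{i\in J}D_{A_i}(X)
\]
almost surely, where an empty minimum is $\infty$. By Fatou's lemma, $J$ is non-empty and $W((A_i)_{i\in J},\mu)\le m_k(\mu)$. Lemma~\ref{lem:nogap} gives equality.
\end{proof}

By Lemma~\ref{lem:nogap}, any minimizing sequence for $m_k(\mu)$ satisfies the hypotheses with $\mu_n=\mu$ and $T_n=K$. So relaxed solutions always exist.

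\begin{lemma}\label{lem:strict}
If $\mu\in\Pp$ has infinite support, then $m_k(\mu)<m_{k-1}(\mu)$ for all $k\ge2$. Consequently, every relaxed solution at level $k$ has exactly $k$ members, and deleting any one of them increases the loss.
\end{lemma}

\begin{proof}
Let $(A_i)$ be a relaxed solution at level $k-1$. Each $D_{A_i}$ has at most one zero, so some $z\in\supp\mu$ has $\min_iD_{A_i}(z)>0$. Adding the graph of $z$ to the family strictly lowers the integrand near $z$. Now apply Lemma~\ref{lem:nogap}.
\end{proof}

The support of a flexible measure is infinite by (F1). The next result is the main step toward Theorems~\ref{thm:exist} and~\ref{thm:consistency}.

\begin{proposition}\label{prop:nojump}
If $\mu$ is flexible, then every member of every relaxed solution is the graph of an element of $\supp\mu$.
\end{proposition}

\begin{proof}
Write the solution as $(A,A_2,\ldots,A_k)$, and put $\Sigma:=\supp\mu$. Let $V:=\min_{j\ge2}D_{A_j}$, which is $1$-Lipschitz; if $k=1$, let $V\equiv\infty$. Let $A^\circ$ be the closure of $\{(t,v)\in A:t\notin Z\}$. It is full, because $K\setminus Z$ is dense. In Steps 1--3 we assume that $A=A^\circ$.

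\smallskip
\emph{Step 1: the largest jump.} Let $u(t)$ and $l(t)$ be the largest and smallest $v$ with $(t,v)\in A$. Then $u$ is upper semicontinuous and $l$ is lower semicontinuous. Define
\[
\delta:=\max\Big\{\max_{t\in K}\frac{u(t)-l(t)}2,\ \max_{(t,v)\in A,\ t\in Z}|v-x_*(t)|\Big\},
\]
omitting the second term if $Z$ is empty. We have $u-\delta\le l+\delta$ on $K$, and $u-\delta\le x_*\le l+\delta$ on $Z$. Redefine both $u-\delta$ and $l+\delta$ to equal $x_*$ on $Z$. This preserves their semicontinuity, so the insertion theorem gives $b\in\Sigma$ with $D_A(b)\le\delta$. If $\delta=0$, then $A$ is the graph of $b$, as desired. So assume that $\delta>0$.

Let $t_0$ be a point at which the maximum defining $\delta$ is attained, and put $y:=b(t_0)$. Then there is $(t_0,v_0)\in A$ with $|y-v_0|=\delta$, and
\begin{equation}\label{eqn:forced}
D_A(x)\ge\delta+|x(t_0)-y|\qquad\text{for all }x\in\Sigma.
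\end{equation}
Indeed, if $u(t_0)-l(t_0)=2\delta$, then $y$ must be the midpoint of $[l(t_0),u(t_0)]$, so both points $(t_0,y\pm\delta)$ lie in $A$. Otherwise $t_0\in Z$, and $x(t_0)=y=x_*(t_0)$ for all $x\in\Sigma$.

\smallskip
\emph{Step 2: a path whose distance to $A$ is determined by the jump.} By Lemma~\ref{lem:strict} there are $x_1\in\Sigma$ and $c>0$ with $V(x_1)\ge D_A(x_1)+c$. Put $s:=D_A(x_1)-\delta\ge0$, and let $x_0$ be the pointwise median of $x_1-s$, $b$, and $x_1+s$. Then $x_0\in\Sigma$ and $\|x_0-x_1\|\le s$. Moreover,
\[
u-\delta\le\min\{b,x_1+s\}\le x_0\le\max\{b,x_1-s\}\le l+\delta.
\]
Together with \eqref{eqn:forced}, this gives
\begin{equation}\label{eqn:x0}
D_A(x_0)=\delta,\qquad x_0(t_0)=y,\qquad V(x_0)\ge\delta+c.
\end{equation}

\smallskip
\emph{Step 3: flattening.} Since $A=A^\circ$, there are $(t_n,v_n)\in A$ with $t_n\notin Z$ and $(t_n,v_n)\to(t_0,v_0)$. Take $N_n$, $\psi_n$, and $U_n$ from (F2). Let $A'_n$ be the closure of
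\[
\{(t,v)\in A:t\notin U_n\}\cup(U_n\times\{y\}),
\]
which is full, and put
\[
\Delta_n:=\min\{D_A,V\}^p-\min\{D_{A'_n},V\}^p.
\]
By Lemma~\ref{lem:nogap} we have $\int\Delta_n\diff\mu\le0$.

Suppose that $x\in\Sigma$ and $\sup_{t\in U_n}|x(t)-x(t_0)|\le\delta$. Then \eqref{eqn:forced} gives $\sup_{t\in U_n}|x(t)-y|\le D_A(x)$, so $\Delta_n(x)\ge0$. For every $x$ we have $\Delta_n(x)\ge-(\|x\|+R)^p$, with $R$ independent of $n$. By the Cauchy--Schwarz inequality and (F2)(a), there is $\theta>0$ such that
\begin{equation}\label{eqn:loss1}
\int(\Delta_n)_-\diff\mu\le e^{-\theta N_n}\qquad\text{for all large }n.
\end{equation}

Now fix $0<\eta\le\min\{\delta,c\}/2$ with $C\eta^2<\theta$, where $C$ is the constant in (F2)(b). Let $\varsigma\in\{-1,1\}$ be the sign of $y-v_0$, and let $O_n$ be the open ball with center $x_0+\varsigma\eta\psi_n$ and radius $\eta/8$. Note that $\varsigma(x_0(t_n)-v_n)\to\delta$ and $\sup_{U_n}|x_0-y|\to0$. So \eqref{eqn:x0} shows that, for all large $n$ and all $x\in O_n$,
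\begin{align*}
D_A(x)&\ge\varsigma(x(t_n)-v_n)\ge\delta+\eta/2,\\
V(x)&\ge\delta+c-9\eta/8\ge\delta+\eta/2,\\
D_{A'_n}(x)&\le\max\Big\{\delta+\eta/8,\ \sup_{U_n}|x_0-y|+9\eta/8\Big\}=\delta+\eta/8.
\end{align*}
Hence $\Delta_n\ge(\delta+\eta/2)^p-(\delta+\eta/8)^p>0$ on $O_n$. By (F2)(b), we have $\mu(O_n)\ge\exp(-(C\eta^2+o(1))N_n)$. Comparing with \eqref{eqn:loss1} gives $\int\Delta_n\diff\mu>0$ for large $n$, a contradiction.

\smallskip
\emph{Step 4: general $A$.} Since $D_{A^\circ}\le D_A$, the family $(A^\circ,A_2,\ldots,A_k)$ is also a relaxed solution. Since $(A^\circ)^\circ=A^\circ$, Steps 1--3 show that $A^\circ$ is the graph of some $b\in\Sigma$. We have $V(b)>0$, for otherwise some $A_j$ would equal $A^\circ$, contradicting Lemma~\ref{lem:strict}. If $A\ne A^\circ$, then also $D_A(b)>0$. In that case $\min\{D_{A^\circ},V\}<\min\{D_A,V\}$ on a neighborhood of $b$. This neighborhood has positive measure, so the two solutions have different losses, which is absurd.
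\end{proof}

Continuity of the solution set follows at once.

\begin{proposition}\label{prop:continuity}
In the setting of Proposition~\ref{prop:limits}, suppose that $\mu$ is flexible. Then there are $S\in\Ck(\mu)$ and a subsequence along which $d_{T_n}(S_n,S)\to0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:strict}, the set $J$ in Proposition~\ref{prop:limits} is $\{1,\ldots,k\}$. By Proposition~\ref{prop:nojump}, each $A_i$ is the graph of some $a_i\in C(K)$. Hence $S:=\{a_1,\ldots,a_k\}\in\Ck(\mu)$, and $\|a_i-a_i^n\|_{T_n}\to D_{A_i}(a_i)=0$.
\end{proof}

\section{Probabilistic results}\label{sec:prob}

\subsection{Existence for Gaussian processes and diffusions}

It remains to check that our hypothesis holds in the examples.

\begin{proposition}\label{prop:examples}
Every law in Subsection~\ref{subsec:examples} is flexible.
\end{proposition}

\begin{proof}
In the first two examples $Z$ is the origin, or one copy of it for each coordinate. Given $t_n\to t_0$ with $t_n\ne0$, put $\rho_n:=\min\{|t_n|,|t_n-t_0|+1/n\}$. Then $\rho_n\to0$, and $|t_n-t_0|\le\rho_n\le|t_n|$ for large $n$.

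\smallskip
\emph{Fractional Brownian motion.} Fernique's theorem gives the moments. Up to a constant, the covariance is
\[
\int_{\R^d}(e^{it\cdot\omega}-1)(e^{-is\cdot\omega}-1)|\omega|^{-2H-d}\diff\omega.
\]
By Fourier inversion, each $\phi\in C_c^\infty(\R^d)$ with $\phi(0)=0$ therefore restricts to an element of $\mathcal H$, with $\|\phi\|_{\mathcal H}^2\le C\int|\hat\phi(\omega)|^2|\omega|^{2H+d}\diff\omega$. Such functions are dense in $\{x:x(0)=0\}$, which gives (F1).

Fix a smooth $\phi:\R^d\to[0,1]$ with $\phi(0)=1$ that vanishes for $|t|\ge1$. Set $\psi_n:=\phi((\,\cdot-t_n)/\rho_n)$ and $N_n:=\rho_n^{-2H}$. Then $\psi_n(0)=0$, and $\|\psi_n\|^2_{\mathcal H}\le CN_n$ by scaling. By stationarity of increments and self-similarity, the probability in (F2)(a) is at most $\P(\sup_{|t|\le2}|X_t|>\delta\sqrt{N_n})$. So (a) follows from Fernique's theorem. Each ball $O$ in (b) contains a ball $h+\Gamma$ with $h\in\mathcal H$ and $\Gamma$ centered at $0$. Then \eqref{eqn:shift} gives
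\[
\mu(O+\eta\psi_n)\ge\mu(\Gamma)\exp\big(-\|h\|_{\mathcal H}^2-C\eta^2N_n\big),
\]
which proves (b).

\smallskip
\emph{Elliptic diffusions.} The exponential martingale inequality and Gronwall's lemma show that $\|X\|$ has a Gaussian tail. Condition (F1) is the support theorem for non-degenerate diffusions \cite{SV}, applied after truncating the drift outside a large ball.

Let $\psi_n(t):=(1-|t-t_n|/\rho_n)_+$ in the coordinate $i$ that contains $t_0$, let $\psi_n:=0$ in the other coordinates, and put $N_n:=1/\rho_n$. On an interval of length $4\rho_n$, the drift contributes at most $C\rho_n(1+\|X\|)$, and the martingale part has quadratic variation at most $C\rho_n$. This gives (a).

For (b), regard $h_n:=\eta\psi_n$ as an $\R^d$-valued path, so that $h_n(0)=0$ and $\int|h_n'|^2\le2\eta^2N_n$. Let $X^n$ solve the equation with the extra drift $h_n'$. Then $X^n-h_n$ solves the equation with coefficients $b(t,\cdot+h_n(t))$ and $\sigma(t,\cdot+h_n(t))$. Since $\int|h_n|^2\to0$, Doob's inequality and Gronwall's lemma give $\E\|X^n-h_n-X\|^2\to0$. Hence
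\[
\liminf_{n\to\infty}\P(X^n\in O+h_n)\ge\mu(O)>0.
\]
Put $\vartheta_t:=\sigma(t,X^n_t)^{-1}h_n'(t)$ and $Q:=\exp(-\int\vartheta\cdot\mathrm{d}B-\frac12\int|\vartheta|^2)$. By Girsanov's theorem, $X^n$ has law $\mu$ under $Q\,\P$. Since $\int|\vartheta|^2\le C\eta^2N_n$, we have $\E[Q^{-1}]\le\exp(C\eta^2N_n)$. The Cauchy--Schwarz inequality now gives
\[
\P(X^n\in O+h_n)^2\le\mu(O+h_n)\exp(C\eta^2N_n),
\]
which proves (b).

\smallskip
\emph{Changes of measure.} By the Cauchy--Schwarz inequality, $g\mu$ has all moments, and $C^{-1}\mu(\Gamma)^2\le(g\mu)(\Gamma)\le C\mu(\Gamma)^{1/2}$ for all Borel sets $\Gamma$. These bounds preserve (F1) and (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The examples are flexible by Proposition~\ref{prop:examples}. Take $\mu_n=\mu$ and $T_n=K$ in Proposition~\ref{prop:continuity}. Applied to a minimizing sequence it gives non-emptiness, and applied to a sequence in $\Ck(\mu)$ it gives compactness. The rest of (i) follows from Lemma~\ref{lem:strict} and Proposition~\ref{prop:nojump}.

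In (ii), the closures of the graphs form a relaxed solution by Lemma~\ref{lem:nogap}, so Proposition~\ref{prop:nojump} applies.

For (iii), suppose that $a\ne a'$ are both optimal. Their midpoint $b$ lies in $\supp\mu$ by (i) and (F1). We have $2\|x-b\|^p\le\|x-a\|^p+\|x-a'\|^p$ for all $x$, with strict inequality near $b$. So $b$ has strictly smaller loss, a contradiction.
\end{proof}

\subsection{H\"older regularity for Brownian data}

We again perturb a center and compare the paths that gain with the paths that lose. This time both probabilities are computed to leading exponential order.

\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
Write $S=\{a,a_2,\ldots,a_k\}$ and $V(x):=\min_{j\ge2}\|x-a_j\|$, with $V\equiv\infty$ if $k=1$. By Theorem~\ref{thm:exist}, the function $a$ is continuous and $a(0)=0$. Extend it to $\R$ by making it constant on $(-\infty,0]$ and on $[1,\infty)$. Suppose that $a$ is not $\alpha$-H\"older on $[\tau,1]$, for some $\alpha\in(0,1/2)$ and $\tau\in(0,1)$.

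\smallskip
\emph{Step 1: an extremal pair.} For each $\lambda\in\N$ there are $r_\lambda,r'_\lambda\in[\tau,1]$ with $a(r_\lambda)-a(r'_\lambda)>\lambda|r_\lambda-r'_\lambda|^\alpha$. Let $(t,s)$, which depends on $\lambda$, maximize
\[
(t',s')\mapsto a(t')-a(s')-\lambda|t'-s'|^\alpha-|t'-r_\lambda|
\]
over $[0,1]^2$, and put $\rho:=|t-s|$. The maximum is positive, so $\rho>0$ and
\[
\lambda\rho^\alpha+|t-r_\lambda|<a(t)-a(s).
\]
Thus $\rho\to0$ as $\lambda\to\infty$. By uniform continuity of $a$, also $\lambda\rho^\alpha\to0$ and $|t-r_\lambda|\to0$. Passing to a subsequence, we may assume that $t$ and $s$ converge to some $t_*\in[\tau,1]$. From now on $\lambda$ is large, and $\kappa$ and $C$ denote positive constants that do not depend on $\lambda$.

Maximality gives
\begin{equation}\label{eqn:extremal}
a(t')-a(s')\le a(t)-a(s)+\lambda(|t'-s'|^\alpha-\rho^\alpha)+|t'-t|
\end{equation}
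for $t',s'\in[0,1]$. This extends to all $t',s'\in\R$, because projection onto $[0,1]$ is $1$-Lipschitz. Define
\[
M:=\lambda\rho^{\alpha-1},\qquad N:=M^2\rho,\qquad\Lambda(h):=\lambda\big((\rho+|h|)^\alpha-\rho^\alpha\big).
\]
Note that $M\ge\lambda$, that $N\ge\lambda^2$, that $M\rho\to0$, and that $\Lambda(h)\le\alpha M|h|$. Put
\[
f_1(h):=a(t+h)-a(t),\qquad f_2(h):=a(s)-a(s+h).
\]
Apply \eqref{eqn:extremal} with $(t',s')$ equal to $(t+h,s)$, $(t,s+h)$, and $(t+h,s+h)$. For $i=1,2$ and all $h\in\R$, we obtain
\begin{equation}\label{eqn:fi}
f_i(h)\le\Lambda(h)+|h|\le\tfrac12M|h|,\qquad f_1(h)+f_2(h)\le|h|.
\end{equation}
We also have
\begin{equation}\label{eqn:drop}
f_1(s-t)=f_2(t-s)\le-M\rho.
\end{equation}

\smallskip
\emph{Step 2: two costs.} Fix $\theta>0$ with $20\theta\le\min_{j\ge2}\|a-a_j\|$; any $\theta$ will do if $k=1$. Fix $L\in(0,t_*/2)$ and a Lipschitz function $G$ on $[0,1]$ such that $G(0)=0$, $\|G-a\|\le\theta$, and $G$ is constant on $[t_*-2L,t_*+2L]\cap[0,1]$.

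Call $y$ a \emph{path} if it is absolutely continuous on $[-L,L]$ and $y(0)=0$, and write $\En(y):=\int_{-L}^L(y')^2$. Set
\[
c:=M\rho/200,\qquad I_i:=\min\{\En(y):y\text{ is a path and }y\le f_i+c\},\quad i=1,2.
\]
Replacing $\mu$, $S$, and $G$ by their images under $x\mapsto-x$, and exchanging $t$ with $s$, exchanges $f_1$ with $f_2$. This preserves the hypotheses of the theorem, as well as \eqref{eqn:fi} and \eqref{eqn:drop}, and we will not use \eqref{eqn:extremal} again. So, passing to a further subsequence, we may assume that $I_2\le I_1$.

Direct integration gives $\En(\Lambda)\le C_0N$, where $C_0:=2\alpha^2/(1-2\alpha)$. Put
\[
C_1:=2C_0+4,\qquad I:=\min\{I_2,C_1N\}\le I_1.
\]
There is a path $y$ such that
\begin{equation}\label{eqn:y}
\En(y)\le I,\qquad y(h)\ge f_1(h)-|h|-c\ \text{ for }|h|\le L,\qquad y(t-s)\ge M\rho-c.
\end{equation}
Indeed, if $I=I_2$, take the negative of the minimizer for $I_2$, and use \eqref{eqn:fi} and \eqref{eqn:drop}. Otherwise, take $y(h):=\Lambda(h)+M\min\{|h|,\rho\}$.

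\smallskip
\emph{Step 3: a strictly cheaper path.} Let
\[
\ell(h):=\tfrac34M|h|,\qquad z_0:=\min\{\ell,y+2c\},\qquad\phi:=(y+2c-\ell)_+.
\]
Then $z_0$ is a path, $\phi(0)=2c$, and $\phi(t-s)-\phi(0)\ge M\rho/4-c$. On $\{\phi>0\}$ we have $z_0'=\ell'$ and $y'=\ell'+\phi'$. Elsewhere $z_0'=y'$ and $\phi'=0$ almost everywhere. Therefore
\begin{align*}
\En(y)-\En(z_0)&=\int_{-L}^L(\phi')^2+2\int_{-L}^L\ell'\phi'\\
&\ge\frac{(M\rho/4-c)^2}{\rho}+\frac32M\big(\phi(L)+\phi(-L)-4c\big)\\
&\ge(0.245^2-0.03)N\ \ge\ 0.03N.
\end{align*}
Now set
\[
\varepsilon:=10^{-7}/C_1,\qquad\xi:=2\varepsilon M\rho,\qquad z:=z_0+\varepsilon\Lambda.
\]
Note that $\xi\le c/2$ and $\xi\to0$. Since $\En(z_0)$ and $\En(\Lambda)$ are both at most $C_1N$,
\begin{equation}\label{eqn:zenergy}
\En(z)\le\En(z_0)+3\varepsilon C_1N\le I-N/50.
\end{equation}
By \eqref{eqn:y} we have $z_0(h)\ge\min\{\ell(h),f_1(h)+\xi\}-|h|$. Also $\varepsilon\Lambda(h)+\xi/2=\varepsilon\lambda(\rho+|h|)^\alpha$. So, for $|h|\le L$,
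\begin{equation}\label{eqn:zlower}
z(h)\ge\min\{f_1(h),\ell(h)-\xi\}+\xi/2+\varepsilon\lambda|h|^\alpha-|h|.
\end{equation}

\smallskip
\emph{Step 4: the competitor and the paths that lose.} For $r\in[0,1]$, define
\[
\tilde a(r):=\min\{a(r),\ a(t)-\xi+\ell(r-t)\}.
\]
By \eqref{eqn:fi} we have $a-\xi\le\tilde a\le a$. Moreover, $\tilde a(r)<a(r)$ implies $|r-t|<4\xi/M=8\varepsilon\rho$. Put
\[
\Delta(x):=\min\{\|x-a\|,V(x)\}^p-\min\{\|x-\tilde a\|,V(x)\}^p.
\]
Since $S$ is optimal, $\int\Delta\diff\mu\le0$. We have $\Delta\ge0$ outside the set
\[
\mathcal L:=\{x:\|x-\tilde a\|>\|x-a\|\}.
\]

Let $x\in\mathcal L$. Since $\tilde a\le a$, there is $r$ with $\tilde a(r)<a(r)$ and $x(r)-\tilde a(r)>\|x-a\|$. At this point $|r-t|<8\varepsilon\rho$ and $\tilde a(r)\ge a(t)-\xi$. Hence, whenever $t+h\in[0,1]$,
\[
x(t+h)-x(t)\le f_1(h)+\xi+x(r)-x(t).
\]
So at least one of the following two events occurs.

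The first is that $x(r')-x(t)>c/2$ for some $r'$ with $|r'-t|\le8\varepsilon\rho$. By the maximal inequality for Brownian motion, its Wiener measure is at most $2\exp(-c^2/(64\varepsilon\rho))\le2e^{-C_1N/2}$.

The second is that $x(t+h)-x(t)\le f_1(h)+c$ for all $h\in J:=[-L,\min\{L,1-t\}]$. Since $f_1$ is constant to the right of $1-t$, restricting to $J$ does not change the minimum $I_1$. By Lemma~\ref{lem:convex}, this event has Wiener measure at most $e^{-I_1/2}$. Altogether,
\begin{equation}\label{eqn:loss2}
\gamma(\mathcal L)\le3e^{-I/2}.
\end{equation}

\smallskip
\emph{Step 5: the paths that gain.} By \eqref{eqn:zlower} we have $z(\pm L)\to\infty$. So, for large $\lambda$, the function
\[
F(r):=\begin{cases}G(r)-(7\theta-z(r-t))_+&\text{if }|r-t|\le L,\\ G(r)&\text{otherwise}\end{cases}
\]
is absolutely continuous on $[0,1]$, with $F(0)=0$. Since $G$ is constant where $|r-t|\le L$, we have $\int(F')^2\le\int(G')^2+\En(z)$.

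Let $\Gamma$ be the set of $w$ with $\|w\|\le\theta$ and $\alpha$-H\"older constant at most $R$. We fix $R$ so large that $\gamma(\Gamma)>0$. Then \eqref{eqn:shift} and \eqref{eqn:zenergy} give
\begin{equation}\label{eqn:gain2}
\gamma(F+\Gamma)\ge\kappa\exp(-I/2+N/100).
\end{equation}

Let $x=F+w$ with $w\in\Gamma$, and put
\[
D:=a(t)-x(t)=a(t)-G(t)+7\theta-w(t)\in[5\theta,9\theta].
\]
We claim that $\|x-\tilde a\|\le D-\xi/2$, provided that $\varepsilon\lambda\ge R+1$ and $\xi\le2\theta$. Suppose first that $r=t+h\in[0,1]$ has $|h|\le L$ and $z(h)\le7\theta$. Then \eqref{eqn:zlower} gives
\[
x(r)-x(t)=z(h)+w(r)-w(t)\ge\tilde a(r)-a(t)+\xi/2,
\]
that is, $\tilde a(r)-x(r)\le D-\xi/2$. For every other $r$ we have $x(r)=G(r)+w(r)$, so $\tilde a(r)-x(r)\le2\theta$. Finally, $F\le G$ implies $x-\tilde a\le2\theta+\xi$ everywhere. Since $2\theta+\xi\le D-\xi/2$, the claim follows.

The claim gives $D\le\|x-a\|\le D+\xi/2\le10\theta$, and hence $V(x)\ge10\theta\ge D$. Therefore
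\begin{equation}\label{eqn:gain3}
\Delta(x)\ge D^p-(D-\xi/2)^p\ge\kappa\xi\qquad\text{for all }x\in F+\Gamma.
\end{equation}

\smallskip
\emph{Step 6: conclusion.} Let $\beta:=1/(200C_1)$. We have $\Delta(x)\ge-(\|x\|+C)^p$ everywhere. So H\"older's inequality and the moment assumptions on $g$ and $1/g$ give
\[
\int\Delta_-\diff\mu\le C\gamma(\mathcal L)^{1-\beta},\qquad\mu(F+\Gamma)\ge\kappa\,\gamma(F+\Gamma)^{1+\beta}.
\]
Combining these with $\int\Delta\diff\mu\le0$ and \eqref{eqn:loss2}--\eqref{eqn:gain3} yields
\[
\xi\exp\big(-(1+\beta)I/2+N/100\big)\le C\exp\big(-(1-\beta)I/2\big).
\]
Since $\beta I\le N/200$, this implies $\xi e^{N/200}\le C$. On the other hand, $N\ge\rho^{2\alpha-1}$, so for large $\lambda$ we have
\[
\xi=2\varepsilon\lambda\rho^\alpha\ge\rho^\alpha\ge N^{-\alpha/(1-2\alpha)}.
\]
As $N\to\infty$, this is a contradiction.
\end{proof}

\subsection{Strong consistency and large deviations}

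Both parts of Theorem~\ref{thm:consistency} follow from Proposition~\ref{prop:continuity}, once that result is expressed in terms of finitely many averages.

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Since $C(K)$ is separable, there are bounded continuous functions $\Phi_1,\Phi_2,\ldots$ on $C(K)$ such that convergence of all their integrals implies weak convergence. Put $\Phi_0(x):=\|x\|^p$, and fix $\varepsilon>0$.

There is $j\in\N$ with the following property. Suppose that $\nu\in\Pp$ has $|\int\Phi_i\diff\nu-\int\Phi_i\diff\mu|\le1/j$ for $0\le i\le j$, that $T$ is within Hausdorff distance $1/j$ of $K$, and that $S$ is $(1/j)$-optimal for $(\nu,T)$. Then $\min_{S'\in\Ck(\mu)}d_T(S,S')\le\varepsilon/2$. Indeed, if no such $j$ existed, a sequence of counterexamples would contradict Proposition~\ref{prop:continuity}.

For all large $n$, it follows that
\[
\{R_n\ge\varepsilon\}\subseteq\bigcup_{i=0}^j\Big\{\Big|\int\Phi_i\diff\bar\mu_n-\int\Phi_i\diff\mu\Big|>1/j\Big\}.
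\]
In case (i), Birkhoff's theorem shows that almost surely the right side occurs for only finitely many $n$. In case (ii), each $\Phi_i(Y_1)$ has a finite moment generating function near zero. So the right side has exponentially small probability by the Chernoff bound.
\end{proof}

Proposition~\ref{prop:continuity} also applies without sampling. With $\mu_n=\mu$, it shows that optimal quantizers of the vector $(X_t)_{t\in T_n}$ in the maximum norm approach optimal quantizers of the process as the grid is refined.

We close with the limitations of these results. First, Theorem~\ref{thm:Holder} gives no modulus of continuity at the origin, and we do not know whether its range of exponents is the best possible. Second, our verification of (F2) uses roughness of the paths, and does not cover differentiable processes such as integrated Brownian motion. Third, for vector-valued paths we measure errors by the largest coordinate. The proof of \eqref{eqn:forced} uses the order structure of $\R$, and the case of the Euclidean norm on $\R^d$ is not settled here.

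\end{document}
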